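\documentclass[12pt]{article}
\usepackage[a4paper, total={5.9in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\HAH}{\mathsf{HAH}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Sent}{\mathsf{Sent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cc}{\vec{\mathsf{c}}}

\begin{document}
\title{Function types are projective in the free topos}
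\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An object of the free topos is projective exactly when intuitionistic higher-order arithmetic is closed under the rule of choice over it. This is known for the natural numbers $N$ and for power types. We prove it for every finite type, for $N^X$ with $X$ arbitrary, and more generally for all objects built from $N$, $\Omega$ and negations by dependent sums and by dependent products along arbitrary maps.

The proof regards the global sections functor of a slice as a $Sh(B)$-valued model. Inside the slice, the diagram of the generic element singles out one stalk of this model, and Freyd's gluing argument applies to that stalk.

It follows, for instance, that the terminal object of the free De Morgan topos is projective. We also show that the free topos does not have enough projectives, and that its projective objects cannot be listed effectively.
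\end{abstract}

\tableofcontents

\section{Introduction}

The free topos $\F$ is the initial elementary topos with a natural numbers object $N$. It is the syntactic category of intuitionistic higher-order arithmetic ($\HAH$), so derived rules of $\HAH$ can be read as properties of objects. Projectivity is the basic example. An object $A$ is projective iff the rule of choice holds over $A$: whenever $\forall x\in A\ \exists z\ \varphi(x,z)$ is provable, with $z$ of any type, some definable function provably selects such a $z$.

Freyd \cite{freyd} proved by gluing that $1$ is projective. Lambek and Scott extended his argument to $\Omega$, to power types and to negated sentences, see \cite{LS83} and \cite[Part II]{LS}. The projectivity of $N$ is harder. It is due to Makkai, whose proof has recently been written up by Forssell, Lumsdaine and Swan \cite{FLS}; see also \cite{FS}.

This leaves the function types. Are $N^N$, $N^{N^N}$ and the other finite types projective? As far as we know, this question has been open. The closest results are of two kinds. Rules of continuous choice are known for Baire space and for complete separable metric spaces (\cite{beeson}, \cite{hayashi}); these depend on the topology of the domain. The rule of choice in which \emph{both} variables have finite type is known for arithmetic in finite types \cite{troelstra}, and Frittaion, Nemoto and Rathjen \cite{FNR} proved it for several intuitionistic set theories. Projectivity asks for more, since the chosen element may be a set, or a set of sets.

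We answer the question affirmatively, for a much larger class. Call a map of $\F$ a \emph{Harrop map} if it can be obtained from $N\to 1$, $\Omega\to 1$ and the $\neg\neg$-closed monomorphisms by pullback, composition, and dependent product along arbitrary maps. Our main result (Theorem \ref{main}) is:
\begin{center}
\emph{If $A\to 1$ is a Harrop map, then $A$ is projective in $\F$.}
\end{center}
In particular every $\neg\neg$-closed subobject of $N^X\times\Omega^Y$ is projective, for any two objects $X$ and $Y$. This contains all the cases of projectivity listed above.

The idea comes from Kanalas \cite{kanalas}. There the method of diagrams is described as a filtered colimit of slices, and it is used to identify regular functors with $Sh(B)$-valued models, a theorem which in the finitary case is due to Lurie \cite[Lecture 16X]{lurie}. Now $A$ is projective iff the global sections functor of $\F/A$ is regular. Freyd's argument, when it applies, shows that this functor is even coherent. That is false for $A=N^N$, which has many complemented subobjects. The $Sh(B)$-valued model says what to prove instead: the \emph{stalks} should be coherent. The next section recalls this, together with the syntax we need.

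In Section 3 we carry out the method of diagrams in the internal logic of $\F/A$. There the generic element of $A$ determines a point of the Stone space of $B$. The stalk at this point has no non-standard numbers, and a witness in the stalk already gives a global section. In Section 4 we glue along the stalk. The absence of non-standard numbers is exactly what is needed to lift a generic function $X\to N$ to the glued model, whatever $X$ is.

Section 5 contains the resulting rules of choice, for $\HAH$ and for its extensions by Markov's principle, the limited principle of omniscience, or De Morgan's law. It ends with two limitations: excluded middle has no projective cover (Theorem \ref{nocover}), and no effective description can capture all projectives (Theorem \ref{notre}).

\section{An overview of the free topos}

Since derivations will be coded later, we fix a presentation of $\HAH$. The general reference for this section is \cite[Part II]{LS}.

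\begin{definition}
The types are $N$ and the relation types $[\tau_1,\dots,\tau_n]$, where $n\geq 0$ and the $\tau_i$ are types. The terms are the variables, the terms $0$ and $St$ of type $N$, and the terms $\{\vec x\mid\varphi\}$ of relation type. Formulas are built from $t=t'$, $\vec t\in u$ and $\bot$ using $\wedge,\vee,\to,\exists,\forall$.

Derivations use natural deduction for many-sorted intuitionistic logic, written with sequents $\Delta\vdash\varphi$, and the following initial sequents:
\begin{itemize}
\item[(E)] $\vdash t=t$, \quad and \quad $t=t',\ \varphi[t/x]\vdash\varphi[t'/x]$;
\item[(C)] $\vec t\in\{\vec x\mid\varphi\}\vdash\varphi[\vec t/\vec x]$, and its converse;
\item[(X)] $\forall\vec x\,(\vec x\in u\leftrightarrow\vec x\in v)\vdash u=v$, with $\vec x$ not free in $u,v$;
\item[(P)] $St=0\vdash\bot$, \quad $St=St'\vdash t=t'$, \quad and\\
$\varphi[0/x],\ \forall x(\varphi\to\varphi[Sx/x])\vdash\varphi[t/x]$.
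\end{itemize}
\end{definition}

The objects of $\F$ are the formulas in context $\langle\vec x\mid\varphi\rangle$, and the arrows are the provably functional relations up to provable equivalence. In particular $\Omega=[\ ]$. (Lambek and Scott allow product types. Each of their types is isomorphic to a finite product of ours, so the two categories are equivalent.)

\begin{remark}
\label{slices}
Let $A=\langle\vec c\mid\chi\rangle$. By passing to its graph, any map into $A$ is isomorphic to a projection $\langle\vec c,\vec z\mid\varphi\rangle\to A$ with $\varphi\vdash\chi$. It is epi iff $\chi\vdash\exists\vec z\,\varphi$.

The slice $\F/A$ is a topos with a generic global element $\vec a$ satisfying $\chi(\vec a)$, given by the diagonal of $A$. The sections of the above projection are the global elements $\vec z$ in $\F/A$ which satisfy $\varphi(\vec a,\vec z)$. As epis are stable under pullback, $A$ is projective iff every epi onto $A$ splits, iff $1$ is projective in $\F/A$.
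\end{remark}

Let $\C$ be a small topos and $B$ the Boolean algebra of complemented subobjects of $1$, with finite joins as covers. The global sections functor $\Gamma=\C(1,-)$ factors through
\[
M:\C\to Sh(B),\qquad M(z)(b)=\C(b,z).
\]
For an ultrafilter $\p$ of $B$ put $\C_\p=\operatorname{colim}_{b\in\p}\C/b$. This is the category which \cite[Theorem 3.4]{kanalas} assigns to the stalk of $M$ at $\p$. The elements of that stalk are the global sections in $\C_\p$. The following is essentially contained in \cite{kanalas} and \cite{lurie}.

\begin{proposition}
\label{stalks}
$\C$ is a small topos. The following are equivalent:
\begin{itemize}
\item[i)] $1$ is projective in $\C$, i.e.\ $\Gamma$ is regular;
\item[ii)] $M$ is coherent;
\item[iii)] $1$ is projective in $\C_\p$ for every ultrafilter $\p$.
\end{itemize}
\end{proposition}

\begin{proof}
$i)\Rightarrow ii)$ is \cite[Theorem 4.1]{kanalas}, applied to the functor $\Gamma$.

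$ii)\Rightarrow iii)$ An epi onto $1$ in $\C_\p$ is represented by an epi $z\to b$ with $b\in\p$. Its $M$-image is epi, so it has sections over the members of a finite cover of $b$. One of these members lies in $\p$.

$iii)\Rightarrow i)$ Let $z\to 1$ be epi. The elements of $B$ over which it has a section form an ideal, since finite joins can be made disjoint. This ideal meets every ultrafilter, so it contains $1$.
\end{proof}

\section{The method of diagrams inside a topos}

We cannot check condition $iii)$ directly for $\C=\F/A$, because a general stalk contains non-standard natural numbers. This does not happen if the ultrafilter consists of the decidable statements that are true of an actual element of $A$. There may be too few actual elements, but the internal logic of $\F/A$ always has one, namely the generic element. So we repeat the construction of $\C_\p$ internally. By Tarski's theorem this is only possible for a bounded fragment of the language, which suffices since a derivation mentions finitely many types.

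The combination of a bounded fragment, a partial truth definition and a search for the least code is standard in the study of derived rules (cf.\ \cite{troelstra}), and the known proofs for $N$ follow this pattern. Adding the true values of a parameter in $N^N$ as axioms is also an old device (cf.\ \cite{beeson}). What is different here is that we add \emph{all} true sentences which are provably decidable. No enumeration of the arguments of the parameter is needed.

Throughout the section $A=\langle\vec c\mid\chi\rangle$ is arbitrary, $\C=\F/A$, and $\vec a$ is the generic element. We fix a finite set $\Theta$ of types which contains $N$ and the types occurring in $\chi$, and which contains $\tau_1,\dots,\tau_n$ whenever it contains $[\tau_1,\dots,\tau_n]$. A $\Theta$-term, $\Theta$-formula or $\Theta$-derivation is one in which only types from $\Theta$ occur.

Add constants $\cc$, of the same types as the variables $\vec c$, and code the resulting $\Theta$-syntax primitive recursively. This gives complemented subobjects $\Tm_\tau$ and $\Sent$ of $N$ in $\C$, consisting of the codes of closed terms of type $\tau$ and of sentences. We write $\underline n$ for the coded numeral of $n$, and $\Delta\vdash_\Theta\varphi$ for the internal statement that a coded $\Theta$-derivation exists. Inside such a statement $\chi$ means $\chi(\cc)$. Expressions and derivations of the metatheory are called \emph{standard}, and they are identified with their codes.

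The arguments below take place in the internal logic of $\C$, so they use neither excluded middle nor choice.

\begin{proposition}
\label{truth}
There are arrows $\val:\Tm_\tau\to\tau$ (for $\tau\in\Theta$) and $\Tr:\Sent\to\Omega$ such that the following hold in $\C$:
\begin{itemize}
\item[i)] $\Tr$ commutes with the connectives, $\val(\cc)=\vec a$ and $\val(\underline n)=n$. If $x$ has type $N$ and $\Tr(\exists x\,\psi(x))$, then $\Tr(\psi(\underline n))$ for some $n$.
\item[ii)] If $\Delta\vdash_\Theta\varphi$ is a sequent of sentences and $\Tr$ holds of all members of $\Delta$, then $\Tr(\varphi)$.
\item[iii)] For each standard $\Theta$-formula $\varphi(\vec x)$ and all coded closed terms $\vec t$, we have $\Tr(\varphi(\vec t\,))$ iff $\varphi(\val\vec t\,)$.
\end{itemize}
\end{proposition}

\begin{proof}
This is Tarski's definition. Let $V=\prod_{\tau\in\Theta}\tau^N$ be the object of assignments to the variables. By recursion on codes, send a formula to a function $V\to\Omega$ and a term of type $\tau$ to a function $V\to\tau$. Each symbol is interpreted by the corresponding operation of $\C$, and $\cc$ by $\vec a$. As $\Theta$ is finite, all values lie in the single object $\Omega^V+\coprod_{\tau\in\Theta}\tau^V$, so the recursion is legitimate.

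Induction on codes shows that the value of an expression depends only on its free variables, and that substituting a term amounts to updating the assignment. Since $V$ has a global element, we obtain $\val$ and $\Tr$, and $i)$ follows. For $ii)$ use induction on coded derivations, for arbitrary assignments. The initial sequents hold because relation types are power objects and $N$ is a natural numbers object. Finally $iii)$ follows by an external induction on terms and formulas.
\end{proof}

In particular $\Tr(\chi(\cc))$ holds. Now we can define the stalk.

\begin{definition}
\label{diagram}
In $\C$ put
\[
\mathsf B=\{\beta\in\Sent\mid\chi\vdash_\Theta\beta\vee\neg\beta\},\qquad
\p=\{\beta\in\mathsf B\mid\Tr(\beta)\}.
\]
We call $\p$ the \emph{decidable diagram} of the generic element. For $\varphi\in\Sent$ write $\Box\varphi$ if there is $\beta\in\p$ with $\chi,\beta\vdash_\Theta\varphi$.
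\end{definition}

By Proposition \ref{truth} we have $\Tr(\beta)\vee\neg\Tr(\beta)$ for every $\beta\in\mathsf B$. So $\p$ is an ultrafilter of the coded version $\mathsf B$ of $B$, and $\Box$ expresses validity in the colimit of the slices over the elements of $\p$.

\begin{proposition}
\label{box}
The following hold in $\C$:
\begin{itemize}
\item[i)] $\Box\chi(\cc)$. If $\Box\varphi_1,\dots,\Box\varphi_k$ and $\varphi_1,\dots,\varphi_k\vdash_\Theta\psi$, then $\Box\psi$.
\item[ii)] $\Box\varphi$ implies $\Tr(\varphi)$. In particular $\Box\bot$ is false, and $\Box(\underline m=\underline n)$ implies $m=n$.
\item[iii)] If $x$ has type $N$ and $\Box\,\exists!x\,\psi(x)$, then $\Box\psi(\underline n)$ for some $n$.
\end{itemize}
\end{proposition}

\begin{proof}
$i)$ The set $\p$ contains $\neg\bot$ and is closed under conjunction.

$ii)$ Both $\chi(\cc)$ and the members of $\p$ are true, so Proposition \ref{truth} applies.

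$iii)$ Take $\beta\in\p$ with $\chi,\beta\vdash_\Theta\exists!x\,\psi(x)$. By $ii)$ and Proposition \ref{truth}\,$i)$ there is $n$ with $\Tr(\psi(\underline n))$. Put $\beta'=\beta\wedge\psi(\underline n)$, which is true. We claim that $\beta'\in\mathsf B$.

The derivation of $\beta'\vee\neg\beta'$ from $\chi$ distinguishes cases on $\beta\vee\neg\beta$. If $\neg\beta$, then $\neg\beta'$. If $\beta$, take the unique $x$ with $\psi(x)$. Then $\beta'$ is equivalent to $x=\underline n$, and the decidability of equality on $N$ is derivable from (E) and (P) using only the type $N$.

Hence $\beta'\in\p$, and $\chi,\beta'\vdash_\Theta\psi(\underline n)$.
\end{proof}

The next theorem takes the place of $iii)\Rightarrow i)$ in Proposition \ref{stalks}. Instead of the compactness of the Stone space it uses that $\mathsf B$ is enumerated.

\begin{theorem}
\label{section}
$\var	phi(\vec c,\vec z)$ is a standard $\Theta$-formula with $\varphi\vdash\chi$. Assume that in $\C$ it is true that there are coded closed terms $\vec t$ with $\Box\varphi(\cc,\vec t\,)$. Then $\langle\vec c,\vec z\mid\varphi\rangle\to A$ has a section.
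\end{theorem}

\begin{proof}
Let $K\subseteq N$ consist of the codes of tuples $(\beta,\vec t,d,d')$ such that
\begin{itemize}
\item[1)] $\beta$ is a sentence, $\vec t$ are closed terms of the types of $\vec z$, $d$ is a $\Theta$-derivation of $\chi\vdash\beta\vee\neg\beta$, and $d'$ is a $\Theta$-derivation of $\chi,\beta\vdash\varphi(\cc,\vec t\,)$;
\item[2)] $\Tr(\beta)$.
\end{itemize}
Condition 1) is primitive recursive, hence decidable. When it holds we have $\beta\in\mathsf B$, so 2) is decidable as well. Thus $K$ is a complemented subobject of $N$, and it is inhabited by assumption. Therefore it has a least element.

The least element is unique, so it is a global element of $N$ in $\C$. Let $\vec t$ be its second component. Then $\val\vec t$ is a global element, and it satisfies $\varphi(\vec a,\val\vec t\,)$ by Proposition \ref{truth}\,$ii)$ and $iii)$. By Remark \ref{slices} this is a section.
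\end{proof}

\section{Harrop objects are projective}

\begin{definition}
The \emph{Harrop maps} form the smallest class of maps in $\F$ which
\begin{itemize}
\item[i)] contains $N\to 1$, $\Omega\to 1$ and every $\neg\neg$-closed monomorphism,
\item[ii)] is closed under composition and pullback,
\item[iii)] and contains $\Pi_f(p)$ whenever $p:E\to A$ is in the class and $f:A\to A'$ is arbitrary.
\end{itemize}
An object $A$ is a \emph{Harrop object} if $A\to 1$ is a Harrop map.
\end{definition}

The name refers to Harrop formulas, in which the premise of an implication is unrestricted, just as $f$ is here.

\begin{example}
\label{closure}
Harrop objects are closed under finite products and $\neg\neg$-closed subobjects, and $0$ is one of them. If $A$ is Harrop and $X$ is arbitrary, then $A^X=\Pi_{X\to 1}(X\times A\to X)$ is Harrop.

If $E_0\to A$ and $E_1\to A$ are Harrop maps, then so is $E_0+E_1\to A$. Indeed, $2$ is a complemented subobject of $N$, so $A+A\to A$ is Harrop. The map $E_0+E_1\to A+A$ is the fibre product of $\Pi_{i_0}E_0=E_0+A$ and $\Pi_{i_1}E_1=A+E_1$, where $i_0,i_1$ are the coproduct inclusions.
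\end{example}

\begin{proposition}
\label{normal}
Every Harrop object is isomorphic to some $\langle\vec c\mid\chi\rangle$, where $\chi$ is a finite conjunction built by successive steps of the following three kinds. In each step $\nu$ and $\xi$ are arbitrary formulas, which may contain the variables introduced in earlier steps.
\begin{itemize}
\item[a)] Add the conjunct $\neg\nu$.
\item[b)] Introduce a new variable $s$ and add $\forall\vec w\,(\vec w\in s\to\xi(\vec w))$.
\item[c)] Introduce a new variable $f$ and add
\begin{align}
&\forall\vec w,x\ \big((\vec w,x)\in f\to\xi(\vec w)\big),\tag{c1}\\
&\forall\vec w\ \big(\xi(\vec w)\to\exists x\ (\vec w,x)\in f\big),\tag{c2}\\
&\forall\vec w,x,y\ \big((\vec w,x)\in f\wedge(\vec w,y)\in f\to x=y\big),\tag{c3}
\end{align}
where $x,y$ have type $N$.
\end{itemize}
\end{proposition}

\begin{proof}
Call a map into $A$ \emph{basic} if it is a $\neg\neg$-closed mono, or an exponential $\Omega^X$ or $N^X$ formed in $\F/A$ for some $X\to A$. By Remark \ref{slices} these three kinds of maps correspond to the steps a), b), c). So it suffices to show that finite composites of basic maps are closed under pullback and under $\Pi_f$.

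Pullback functors are logical and preserve $N$, so they preserve basic maps. So does $\Pi_f$: we have $\forall_f\neg\nu=\neg\exists_f\nu$, and $\Pi_f(D^X)\cong D^{\Sigma_fX}$ for $D\in\{\Omega,N\}$. For a composite $E'\xrightarrow{q}E\xrightarrow{p}A$ use the distributive law
\[
\Pi_f(pq)\cong\Pi_f(p)\circ\Pi_{f'}(\varepsilon^*q),
\]
where $\varepsilon:f^*\Pi_fE\to E$ is the counit and $f':f^*\Pi_fE\to\Pi_fE$ is the projection. Taking $p$ basic, the claim follows by induction on the length of the composite.
\end{proof}

Next we glue. The following is the Freyd cover of the stalk, restricted to the types in $\Theta$. In syntactic terms it is Friedman's slash \cite{friedman}; the two are compared in \cite{SS}. We keep the notation of Section 3 and continue to argue in $\C$.

Let $Q_\tau$ be the quotient of $\Tm_\tau$ by the relation $\Box(t=t')$, and write $[t]$ for the class of $t$. By (E) and Proposition \ref{box}\,$i)$, we may substitute classes $\vec u$ for the variables of a standard term $t$ or formula $\varphi$: both the class $t(\vec u)$ and the statement $\Box\varphi(\vec u)$ are independent of the representatives.

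\begin{definition}
\label{forcing}
For $\tau\in\Theta$ we define an object $G_\tau$ and a map $|\cdot|:G_\tau\to Q_\tau$. Let $G_N=N$ with $|n|=[\underline n]$. For $\tau=[\tau_1,\dots,\tau_n]$ let
\[
G_\tau=\Big\{(u,U)\ \Big|\ u\in Q_\tau,\ U\subseteq\prod_iG_{\tau_i},\ \Box(|\vec g|\in u)\text{ for all }\vec g\in U\Big\},
\]
with $|(u,U)|=u$.

By external recursion on standard $\Theta$-terms $t(\vec x)$ and $\Theta$-formulas $\varphi(\vec x)$ without the constants $\cc$, we define an element $t^G(\vec g)$ and a statement $\Vdash\varphi(\vec g)$, where $\vec g$ ranges over the appropriate $G_\tau$'s. Variables, $0$ and $S$ have their evident meaning, and
\[
\{\vec y\mid\varphi\}^G(\vec g)=\big(\{\vec y\mid\varphi\}(|\vec g|),\ \{\vec h\mid\ \Vdash\varphi(\vec g,\vec h)\}\big).
\]
In the clauses for formulas we suppress $\vec g$, which is replaced by $|\vec g|$ under $\Box$. The formula $\bot$ is never forced, and
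\begin{align*}
\Vdash t=t'&\quad\text{iff}\quad t^G=t'^{\,G},\\
\Vdash\vec t\in u&\quad\text{iff}\quad\vec t^{\ G}\text{ lies in the second component of }u^G,\\
\Vdash\varphi\wedge\psi&\quad\text{iff}\quad\Vdash\varphi\text{ and }\Vdash\psi,\\
\Vdash\varphi\vee\psi&\quad\text{iff}\quad\Vdash\varphi\text{ or }\Vdash\psi,\\
\Vdash\exists y\,\varphi&\quad\text{iff}\quad\Vdash\varphi(h)\text{ for some }h,\\
\Vdash\varphi\to\psi&\quad\text{iff}\quad(\Vdash\varphi\text{ implies }\Vdash\psi),\text{ and }\Box(\varphi\to\psi),\\
\Vdash\forall y\,\varphi&\quad\text{iff}\quad(\Vdash\varphi(h)\text{ for all }h),\text{ and }\Box\,\forall y\,\varphi.
\end{align*}
\end{definition}

Along with the recursion one checks that
\[
|t^G(\vec g)|=t(|\vec g|),\qquad\text{and}\qquad\Vdash\varphi(\vec g)\ \text{ implies }\ \Box\varphi(|\vec g|).\tag{$*$}
\]
For $\in$ this is the definition of $G_\tau$, for $\to$ and $\forall$ it is part of the clause, and the other cases follow from Proposition \ref{box}\,$i)$. By $(*)$ for $\varphi$ and by (C), the pair $\{\vec y\mid\varphi\}^G(\vec g)$ does belong to $G_\tau$.

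\begin{proposition}
\label{sound}
$\Delta\vdash\varphi$ has a standard $\Theta$-derivation without the constants $\cc$. Then in $\C$, for all $\vec g$, if every member of $\Delta$ is forced at $\vec g$, then so is $\varphi$.
\end{proposition}

\begin{proof}
We need three observations.

First, $\Vdash\varphi[t/x](\vec g)$ iff $\Vdash\varphi(\vec g,t^G(\vec g))$, and similarly for terms. This follows by induction on expressions; the parts involving $\Box$ agree by the first half of $(*)$.

Second, each $G_\tau$ has a global element, namely $0$ or $\{\vec y\mid\bot\}^G$. So we can give values to variables which occur in the premises of a rule but not in its conclusion.

Third, if $\Delta\vdash\varphi$ has a $\Theta$-derivation and $\Delta$ is forced at $\vec g$, then $\Box\varphi(|\vec g|)$. Indeed, $(*)$ gives $\Box\delta(|\vec g|)$ for each $\delta\in\Delta$. Substitute representatives of $|\vec g|$ into the derivation and use Proposition \ref{box}\,$i)$.

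Now use external induction on the derivation. In the introduction rules for $\to$ and $\forall$, the first half of the clause is the induction hypothesis, and the second half is the third observation. The other logical rules are immediate from the clauses and the first observation, and so are (E) and (C).

For (X), let $u^G=(u_0,U)$ and $v^G=(v_0,U')$, and suppose that the premise is forced. The clauses for $\forall$, $\to$ and $\in$ give $U=U'$. The third observation gives $\Box(u_0=v_0)$, that is, $u_0=v_0$ in $Q_\tau$. Hence $u^G=v^G$.

The first two sequents of (P) hold because $G_N=N$. If the premises of the third are forced, then $\Vdash\varphi(0)$, and $\Vdash\varphi(n)$ implies $\Vdash\varphi(n+1)$. So $\Vdash\varphi(n)$ for all $n$, by induction in $\C$.
\end{proof}

So far $A$ was arbitrary. The hypothesis on $A$ is needed only to lift the generic element to the glued model.

\begin{proposition}
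\label{lift}
$\chi$ is as in Proposition \ref{normal}. Then there are elements $\vec g$ with $|\vec g|=[\cc\,]$ and $\Vdash\chi(\vec g)$.
\end{proposition}

\begin{proof}
Each conjunct of $\chi$ has the form $\forall\vec w\,(\varphi\to\psi)$, where $\vec w$ may be empty. By Proposition \ref{box}\,$i)$, $\Box$ holds of this conjunct at $\cc$, and of all its instances. So to show that it is forced, it suffices to check that $\Vdash\varphi(\vec g,\vec h)$ implies $\Vdash\psi(\vec g,\vec h)$ for all $\vec h$. We follow the steps in which $\chi$ was built. In each step $\vec g$ denotes the elements defined so far.

a) If $\Vdash\nu(\vec g)$, then $\Box\nu(\cc)$ by $(*)$. As $\Box\neg\nu(\cc)$, we get $\Box\bot$, which contradicts Proposition \ref{box}\,$ii)$.

b) Let $\mathsf s$ be the constant corresponding to $s$, and take $g_s=([\mathsf s],\emptyset)$. Then $\vec w\in s$ is never forced, so there is nothing to check.

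c) Let $\mathsf f$ be the constant corresponding to $f$. Take $g_f=([\mathsf f],U)$ with
\[
U=\big\{(\vec h,n)\ \big|\ \Vdash\xi(\vec g,\vec h)\ \text{ and }\ \Box\big((|\vec h|,\underline n)\in\mathsf f\big)\big\}.
\]
This pair belongs to the appropriate $G_\tau$, and (c1) is forced by the definition of $U$.

For (c3), let $(\vec h,m),(\vec h,n)\in U$. Since $\Box$ holds of (c3), we get $\Box(\underline m=\underline n)$. So $m=n$ by Proposition \ref{box}\,$ii)$.

For (c2), assume $\Vdash\xi(\vec g,\vec h)$ and let $\vec t$ represent $|\vec h|$. By $(*)$ we have $\Box\xi(\cc,\vec t\,)$. Since $\Box$ holds of (c2) and (c3), it follows that $\Box\,\exists!x\ (\vec t,x)\in\mathsf f$. Proposition \ref{box}\,$iii)$ gives $n$ with $\Box((\vec t,\underline n)\in\mathsf f)$. Then $(\vec h,n)\in U$, as required.
\end{proof}

\begin{theorem}
\label{main}
Every Harrop object of the free topos is projective.
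\end{theorem}

\begin{proof}
Let $A=\langle\vec c\mid\chi\rangle$ be as in Proposition \ref{normal}, and let $\langle\vec c,\vec z\mid\varphi\rangle\to A$ be an epi, presented as in Remark \ref{slices}. Fix a derivation of $\chi\vdash\exists\vec z\,\varphi$, and choose $\Theta$ so large that it is a $\Theta$-derivation.

Argue in $\F/A$. Take $\vec g$ from Proposition \ref{lift}. By Proposition \ref{sound} the formula $\exists\vec z\,\varphi$ is forced at $\vec g$, so there is $\vec h$ with $\Vdash\varphi(\vec g,\vec h)$. By $(*)$ we get $\Box\varphi(\cc,\vec t\,)$ for representatives $\vec t$ of $|\vec h|$. Hence the epi has a section by Theorem \ref{section}.
\end{proof}

\section{Applications}

\subsection{Rules of choice}

By Example \ref{closure}, Theorem \ref{main} answers the question from the introduction.

\begin{corollary}
Every object built from $0,1,N,\Omega$ by products, coproducts and exponentials is projective in $\F$. So is every $\neg\neg$-closed subobject of $N^X\times\Omega^Y$, for arbitrary objects $X,Y$.
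\end{corollary}

In logical terms this includes the following rule.

\begin{corollary}
$\sigma$ is a finite type, $z$ is a variable of any type. If $\HAH$ proves the sentence
\[
\forall x\in\sigma\ \big(\neg\nu(x)\to\exists z\,\varphi(x,z)\big),
\]
then there is a formula $\psi(x,z)$ such that $\HAH$ proves $\psi\to\varphi$ and
\[
\forall x\in\sigma\ \big(\neg\nu(x)\to\exists!z\,\psi(x,z)\big).
\]
\end{corollary}

The freedom in the exponent also lets us add axioms. For a sentence $U$, seen as a subobject of $1$, the slice $\F/U$ is the free topos in which $U$ holds.

\begin{corollary}
\label{axioms}
$U$ is a conjunction of some of the following:
\begin{itemize}
\item[i)] De Morgan's law, $\forall p\in\Omega\ (\neg p\vee\neg\neg p)$;
\item[ii)] Markov's principle, $\forall\alpha\in N^N\ (\neg\neg\exists n\ \alpha n=0\to\exists n\ \alpha n=0)$;
\item[iii)] the limited principle of omniscience,\\ $\forall\alpha\in N^N\ (\exists n\ \alpha n=0\ \vee\ \neg\exists n\ \alpha n=0)$.
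\end{itemize}
Then the image of every Harrop object in $\F/U$ is projective. In particular $1$ and all finite types are projective in $\F/U$.
\end{corollary}

\begin{proof}
It suffices to show that $U$ is Harrop. Then $A\times U$ is projective in $\F$ for every Harrop $A$, and hence also in $\F/U$.

A disjoint union of subobjects is their coproduct, and $\forall$ is a dependent product. So $i)$ is $\prod_{p\in\Omega}(\neg p+\neg\neg p)$, which is Harrop by Example \ref{closure}.

The mono $\{\alpha\mid\exists n\ \alpha n=0\}\to N^N$ is isomorphic to the projection from
\[
\{(\alpha,n)\mid n\text{ is the least zero of }\alpha\},
\]
a complemented subobject of $N^N\times N$. So this mono is a Harrop map. We get $ii)$ by pulling it back to $X=\{\alpha\mid\neg\neg\exists n\ \alpha n=0\}$ and applying $\Pi_{X\to 1}$. We get $iii)$ by forming its coproduct with its negation and applying $\Pi_{N^N\to 1}$.
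\end{proof}

Finally we return to $Sh(B)$-valued models. Although the proof used only one internal stalk, Proposition \ref{stalks} now gives the conclusion for all external ones.

\begin{corollary}
$A$ is a Harrop object, $B$ is the Boolean algebra of its complemented subobjects. Then $M:\F/A\to Sh(B)$ is coherent, and $1$ is projective in $(\F/A)_\p$ for every ultrafilter $\p$ of $B$.
\end{corollary}

\subsection{Objects which are not projective}

Theorem \ref{main} provides many projective covers. For example the Cauchy reals are covered by the object of rational sequences with $|q_m-q_n|\leq 2^{-m}+2^{-n}$, which is $\neg\neg$-closed in $\mathbb Q^N\cong N^N$. However, Corollary \ref{axioms} fails for excluded middle, in a strong way. The proof adapts L\'evy's argument that set theory has non-empty definable sets without definable elements \cite{levy}. For the facts about $L$ and forcing see \cite{jech}.

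\begin{theorem}
\label{nocover}
The subobject $U=\forall p\in\Omega\ (p\vee\neg p)$ of $1$ is not a quotient of any projective object. So $\F$ does not have enough projectives.
\end{theorem}

\begin{proof}
Suppose that $P=\langle\vec c\mid\chi\rangle$ is projective, $\chi\vdash U$ and $U\vdash\exists\vec c\,\chi$. These are arithmetical statements, so we may assume $V=L$. Interpret $N$ by $\omega$ and relation types by full power sets. Then $U$ is true, so some $\vec a$ satisfies $\chi$.

Give $N$ level $0$, and give $[\tau_1,\dots,\tau_n]$ the least positive level above the levels of all $\tau_i$. By GCH a type of level $j$ has at most $\aleph_j$ elements. Choose $k\geq 1$ bounding the levels of the types in $\vec c$ and $\chi$. Put $\rho_0=N$ and $\rho_{j+1}=[\rho_j]$, so that $\rho_k$ has $\aleph_k$ elements.

Let $H$ be generic for the partial functions $\rho_k\to 2$ of size $<\aleph_k$. This forcing is weakly homogeneous. It adds a subset of $\rho_k$, and no subsets of ground model sets of size $<\aleph_k$. So the types of level $\leq k$ are unchanged in $L[H]$, and $\chi(\vec a)$ still holds there.

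There is a formula $\lambda(z)$ of $\HAH$, with $z$ of type $\rho_{k+1}$, whose full interpretation in any model of ZFC says that $z$ is constructible. Namely, $\lambda$ says that some well-founded extensional relation on a subset of $\rho_k$ collapses to a level of $L$ containing $z$; this is correct by condensation. Since $\chi$ implies excluded middle,
\[
\chi\vdash\exists z\ \big(\exists z'\,\neg\lambda(z')\to\neg\lambda(z)\big).
\]
As $P$ is projective, some formula provably defines such a $z$ from $\vec c$. Evaluate it in $L[H]$ at $\vec a$. The result is a non-constructible subset of $\rho_k$ which is definable from parameters in $L$. By weak homogeneity every such subset lies in $L$, a contradiction.
\end{proof}

One may ask whether Theorem \ref{main} has a converse. It does not, and neither does any other effective sufficient condition.

\begin{theorem}
\label{notre}
The set of sentences which define projective subobjects of $1$ is not recursively enumerable. In particular some projective object is not a retract of a Harrop object.
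\end{theorem}

\begin{proof}
We first recall an argument going back to Kleene \cite{kleene}. Let $U=(\sigma\to\rho)$ be a sentence with $U\nvdash\sigma$. Definition \ref{forcing} and Proposition \ref{sound} used only that $\Box$ is closed under deduction. So they also apply in $\mathbf{Set}$, to all types at once, with $\Box\varphi$ meaning $U\vdash\varphi$. By $(*)$ the sentence $\sigma$ is not forced, hence $U$ is forced. Thus every consequence of $U$ is forced. It follows that $U$ is projective, and that $U\vdash\varphi\vee\psi$ implies $U\vdash\varphi$ or $U\vdash\psi$ for sentences $\varphi,\psi$.

By the G\"odel--Rosser theorem there are sentences $\delta_1,\delta_2,\delta_3$ which are each consistent, but pairwise inconsistent, with classical $\HAH$. Put $\rho_i=\neg\delta_i$. Then $\rho_1\wedge\rho_2$ is consistent, and neither of $\rho_1,\rho_2$ implies the other.

We claim that $\rho_1\vee\rho_2$ is not projective. A section of $\rho_1+\rho_2\to\rho_1\vee\rho_2$ would give disjoint $V_1\leq\rho_1$ and $V_2\leq\rho_2$ with union $\rho_1\vee\rho_2$. The first paragraph applies to $\rho_1=(\delta_1\to\bot)$, so $\rho_1\leq V_1$ or $\rho_1\leq V_2$. The latter would give $\rho_1\leq\rho_2$. Hence $\rho_1\leq V_1$, and likewise $\rho_2\leq V_2$. This contradicts the consistency of $\rho_1\wedge\rho_2$.

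Let $\sigma_e$ say that the $e$-th Turing machine halts, and put $U_e=(\sigma_e\to\rho_1\vee\rho_2)$. If the machine halts, then $\sigma_e$ is provable, so $U_e\cong\rho_1\vee\rho_2$ is not projective. Otherwise $U_e$ is true in $\mathbf{Set}$ while $\sigma_e$ is false. Then $U_e\nvdash\sigma_e$, so $U_e$ is projective. This proves the first statement. The second follows, as Proposition \ref{normal} allows us to enumerate the retracts of Harrop objects.
\end{proof}

\begin{question}
Harrop objects are closed under products with $N$. Is $N\times P$ projective for every projective object $P$ of $\F$?
\end{question}

\begin{question}
Does Theorem \ref{main} remain true when countable choice is added to $\HAH$? This would require combining the decidable diagram with a method such as that of \cite{FS}.
\end{question}

\end{document}
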